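\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Tr}{\mathrm{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
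\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The dichotomy for Mazur--Tate elements]{An elementary proof of the dichotomy for the $\lambda$-invariants of Mazur--Tate elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd good ordinary prime for an elliptic curve $E/\QQ$. Lei, Pollack and Pratap showed that, if Greenberg's $\mu=0$ conjecture holds for $E$, the $\lambda$-invariants of its Mazur--Tate elements are either eventually constant or always maximal, and they described the second case by the denominator of a normalised $L$-value. Their proof uses Wuthrich's theorem on the integrality of the $p$-adic $L$-function, and hence Kato's Euler system. We prove their theorems without these inputs. The dichotomy follows from one reduction modulo $p$. Integrality is needed for a single implication, and we prove it directly from Honda's theorem on formal groups, Jensen's inequality and the pigeonhole principle.
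\end{abstract}

\maketitle

\section{Introduction}

Let $E/\QQ$ be an elliptic curve with real N\'eron period $\Omega_E$. Throughout, $p$ is an odd prime at which $E$ has good ordinary reduction, and $G_n$ is the Galois group of the layer of degree $p^n$ in the cyclotomic $\Zp$-extension of $\QQ$. The modular symbols of $E$ give rise to the Mazur--Tate elements $\theta_n(E)\in\Qp[G_n]$ of \cite{MT} and to the $p$-adic $L$-function $L_p(E)$ of \cite{MSD}. This article concerns the relation between their Iwasawa invariants.

If $E[p]$ is irreducible and $\mu(L_p(E))=0$, then $\theta_n(E)$ and $L_p(E)$ have the same invariants for $n\gg0$, by Pollack and Weston \cite[Proposition 3.7]{PW}. This can fail when $E[p]$ is reducible.

\begin{example}\label{ex:11}
For $E=X_0(11)$ and $p=5$, one has $\lambda(L_p(E))=0$, whereas $\lambda(\theta_n(E))=p^n-1$ for every $n$ (see \cite[Example 3.4]{PW}). No non-zero element of $\Qp[G_n]$ has a larger $\lambda$-invariant.
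\end{example}

\subsection{Main results}

We give a new proof of the two main theorems of Lei, Pollack and Pratap \cite{LPP}. The first relates the behaviour in Example~\ref{ex:11} to the denominator of $L(E,1)/\Omega_E$.

\begin{lthm}\label{thmA}
\leavevmode
\begin{itemize}
\item[(1)] Suppose that $\ord_p(L(E,1)/\Omega_E)<0$. Then, for every $n\ge0$,
\[\mu(\theta_n(E))=\ord_p(L(E,1)/\Omega_E)\quad\text{and}\quad\lambda(\theta_n(E))=p^n-1.\]
\item[(2)] Suppose that $\mu(L_p(E))=0$ and that $\lambda(\theta_n(E))=p^n-1$ for $n\gg0$. Then $\ord_p(L(E,1)/\Omega_E)<0$.
\end{itemize}
\end{lthm}

The second says that no other behaviour occurs. Greenberg's conjecture predicts that its hypothesis is always satisfied.

\begin{lthm}\label{thmB}
Suppose that $\mu(L_p(E'))=0$ for a curve $E'$ in the $\QQ$-isogeny class of $E$.
\begin{itemize}
\item[(a)] If $\ord_p(L(E',1)/\Omega_{E'})\ge0$, then $\theta_n(E')\in\Zp[G_n]$ for every $n\ge0$, and for $n\gg0$ we have
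\[\mu(\theta_n(E))=\mu(L_p(E))\quad\text{and}\quad\lambda(\theta_n(E))=\lambda(L_p(E)).\]
\item[(b)] If $\ord_p(L(E',1)/\Omega_{E'})<0$, then for every $n\ge0$ we have $\theta_n(E')\notin\Zp[G_n]$,
\[\mu(\theta_n(E))=\ord_p(L(E,1)/\Omega_E)\quad\text{and}\quad\lambda(\theta_n(E))=p^n-1.\]
\end{itemize}
\end{lthm}

The proof has two parts. In the first, we compare $\ord_p(L(E,1)/\Omega_E)$ with $\mu(L_p(E))$ instead of with $0$. This comparison does not depend on the period. After scaling so that the smaller of the two numbers is $0$, both alternatives can be read off from the definition of $L_p(E)$ modulo $p$ (Theorem~\ref{thm:dich}). This already gives Theorem~\ref{thmB}, Theorem~\ref{thmA}(2) and the versions for eigenforms of weight two in \cite{LPP}. It also reduces Theorem~\ref{thmA}(1) to the following statement, which is due to Wuthrich \cite[Corollary 18]{Wu}.

\begin{lthm}\label{thmC}
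We have $\mu(L_p(E))\ge0$.
\end{lthm}

The second part is a direct proof of Theorem~\ref{thmC}. Let $F$ be the Eichler integral of the newform attached to $E$, and let $M=p^m$. Modulo the N\'eron lattice, the periods of the $M$ translates $F(\tau+u/M)$ form a finite group of vectors of length $M$. A priori, its order could be exponential in $M$. By counting modular functions with integer coefficients, we show that it is polynomial in $M$. The cyclic shift by $M/p$ must act trivially on the $p$-part of so small a group. This is a congruence between modular symbols, and it rules out a denominator in $L_p(E)$.

\subsection{Comparing our proof with earlier work}

The recursion used in Theorem~\ref{thm:dich} is standard, and the computations in its two cases are those of \cite[Proposition 3.7]{PW} and \cite[Theorem 3.4]{LPP}. What we add there is the choice of scaling. With it, one short argument replaces Lemma 3.2 and Theorems 3.4, 4.2 and 4.4 of \cite{LPP}, and no discussion of $a_p$ modulo $p$ is needed.

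The main saving is in Theorem~\ref{thmC}, which is the deep input of \cite{LPP}. Wuthrich deduces it from a study of the integrality of Kato's zeta elements, and so relies on their construction and on the explicit reciprocity law in \cite{Kato}. There is now a second route. Stevens \cite{St} showed that integrality follows from his conjecture on parametrisations by $X_1(N)$. Chi, Liu and Nie \cite{CLN}, adapting an argument of Yin, have recently derived that conjecture from the unbounded denominators theorem of Calegari, Dimitrov and Tang \cite{CDT}.

We use none of these results. Beyond modularity and textbook facts on modular symbols and modular curves, we quote only Honda's theorem of 1970 (Theorem~\ref{thm:honda}). It is proved one prime at a time from the reduction of $E$, and it involves neither periods nor $L$-values.

We do borrow ideas from the second route. Our starting point, a modular function with integer coefficients on a group not known to be a congruence subgroup, is that of \cite{CLN}. The plan of bounding the dimension of a space of such functions, and then producing many of them from one, is that of \cite{CDT}. There the new functions are dilates, their independence rests on the congruence subgroup property, and a nearly sharp dimension bound is required. Here they are translates, the group theory is the nilpotence of a shift operator, and any polynomial bound suffices. Such a bound comes from the classical auxiliary function method of Thue and Siegel. Finally, He and Yan \cite{HY} also study periods under rational translations, and differences of coefficients of $\theta_n$ like those in our last step are used in \cite{HY} and by Geng and Zhai \cite[\S2]{GZ} to bound $\mu$ from above.

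\subsection{Organisation}

Notation and Honda's theorem are recalled in \S\ref{sec:prelim}. In \S\ref{sec:general} we prove the dichotomy for an arbitrary period, and a counting lemma. Theorems~\ref{thmA}, \ref{thmB} and~\ref{thmC} are proved in \S\ref{sec:proofs}. We close with an example and a remark in \S\ref{sec:examples}.

\section{Modular symbols, Mazur--Tate elements and periods}\label{sec:prelim}

\subsection{Modular symbols}

Let $f=\sum a_nq^n\in S_2(\Gamma_1(N),\epsilon)$ be a normalised eigenform that is ordinary at $p\nmid N$, where $q=e^{2\pi i\tau}$. Let $K/\Qp$ be a finite extension containing its coefficients, with ring of integers $\cO$, uniformiser $\varpi$ and residue field $k$. For $\tau\in\HH\cup\PP^1(\QQ)$ and $r\in\QQ$, put
\[F(\tau)=2\pi i\int_{i\infty}^{\tau}f(z)\,dz,\qquad [r]=\frac{F(r)+F(-r)}{2\Omega}.\]
Here $\Omega$ is any period for which the $[r]$ are algebraic and lie in $K$. They then have bounded denominators. The symbol $[r]$ depends only on $r$ modulo $\ZZ$, and $[0]=L(f,1)/\Omega$. When $f$ is the newform attached to $E$, we take $K=\Qp$ and $\Omega=\Omega_E$, so that $[r]=\Re F(r)/\Omega_E\in\QQ$.

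\subsection{Mazur--Tate elements and $p$-adic $L$-functions}

For $a$ prime to $p$, let $\sigma_a$ be the automorphism of the cyclotomic $\Zp$-extension induced by $\zeta\mapsto\zeta^a$ on $p$-power roots of unity. Put $T=\sigma_{1+p}-1$, so that $\varprojlim\cO[G_n]=\cO[[T]]$ and $k[G_n]=k[T]/(T^{p^n})$.

\begin{defn}
The Mazur--Tate element of level $n\ge0$ is
\[\theta_n=\sum_{a\in(\ZZ/p^{n+1}\ZZ)^\times}[a/p^{n+1}]\,\sigma_a\in K[G_n].\]
Write a non-zero element of $\cO[[T]]\otimes K$ or of $K[G_n]$ as $\sum c_iT^i$, with $i<p^n$ in the second case. Its $\mu$-invariant is $\min_i\ord_\varpi(c_i)$, and its $\lambda$-invariant is the least $i$ attaining this minimum. We set $\mu(0)=\infty$.
\end{defn}

This is the element considered in \cite{LPP}: the odd part of the modular symbol contributes nothing, because $\sigma_{-1}$ is trivial in $G_n$.

Let $\alpha$ be the unit root of $x^2-a_px+\epsilon(p)p$, and put $\beta=\epsilon(p)/\alpha\in\cO^\times$. By definition (see \cite{MSD,MTT}), $L_p=L_p(f)\in\cO[[T]]\otimes K$ is the element whose image in $K[G_n]$ is
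\[\alpha^{-n-1}\sum_{a\in(\ZZ/p^{n+1}\ZZ)^\times}\bigl([a/p^{n+1}]-\beta[a/p^n]\bigr)\sigma_a\]
for every $n\ge0$. For $n\geq1$, let $\nu_n$ be the sum of the elements of $\ker(G_n\to G_{n-1})$. Multiplication by $\nu_n$ is a well-defined map $K[G_{n-1}]\to K[G_n]$, and the definition of $L_p$ reads
\begin{equation}\label{eq:rec}
\theta_0=\alpha L_p(0)+(p-1)\beta[0],\qquad
\theta_n=\alpha^{n+1}L_p+\beta\nu_n\theta_{n-1}\quad\text{in }K[G_n]\quad(n\ge1).
\end{equation}
Note that
\begin{equation}\label{eq:nu}
\nu_n=\frac{(1+T)^{p^n}-1}{(1+T)^{p^{n-1}}-1}\equiv T^{p^n-p^{n-1}}\pmod p.
\end{equation}

\subsection{Periods and Honda's theorem}\label{ssec:periods}

Let $f$ be the newform attached to $E$. Fix a global minimal Weierstrass equation of $E$, and let $\Pi\subset\CC$ be its period lattice. The $x$-coordinate on $E(\CC)=\CC/\Pi$ is then $x(z)=\wp(z)-b_2/12$. For $\gamma\in\Gamma_0(N)$, the class
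\[c(\gamma)=F(\gamma\tau)-F(\tau)\in\CC/\Pi\]
is independent of $\tau\in\HH\cup\PP^1(\QQ)$, and $c$ is a homomorphism. A modular parametrisation of $E$ pulls the N\'eron differential back to a non-zero rational multiple of $dF$. Hence the image $C$ of $c$ is finite.

\begin{theorem}[Honda]\label{thm:honda}
Let $\log_E$ be the formal logarithm of the minimal equation in the parameter $-x/y$. Then
\[\log_E^{-1}\Bigl(\sum_{n\ge1}\frac{a_n}{n}q^n\Bigr)\in q+q^2\ZZ[[q]].\]
\end{theorem}
\begin{proof}
See \cite[Theorem 9]{Ho}.
\end{proof}

We have $F=\sum a_nq^n/n$ on $\HH$, and $x$ is a Laurent series in $-x/y$ with integer coefficients \cite[\S IV.1]{Si}. So the meromorphic function
\[X(\tau)=x(F(\tau))\]
has its $q$-expansion in $\ZZ((q))$. We clear its poles in the usual way, using the modular invariant $j$.

\begin{lemma}\label{lem:gh}
There is a non-zero $h\in\ZZ[j]$ such that $g=hX$ is holomorphic on $\HH$. For some integer $\kappa\ge1$, both $g$ and $h$ lie in $q^{-\kappa}\ZZ[[q]]$ and are bounded by $e^{\kappa/\Im\tau}$ for $\Im\tau\le1$.
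\end{lemma}
\begin{proof}
The function $X$ is invariant under $\ker c$, which has finite index in $\SL_2(\ZZ)$. It is meromorphic at the cusps, since $F$ is holomorphic there. Hence $X$ and $j$ satisfy a non-trivial polynomial relation. As their $q$-expansions are rational, we may take this relation to have integer coefficients. Let $h\in\ZZ[j]$ be its leading coefficient as a polynomial in $X$. Then $g=hX$ satisfies a monic equation over $\ZZ[j]$, so it is holomorphic on $\HH$ and, like $h$, bounded by a power of $2+|j|$. If $\Im\tau\le1$, every point of $\SL_2(\ZZ)\tau$ has imaginary part at most $1/\Im\tau$, and so $j(\tau)=O(e^{2\pi/\Im\tau})$.
\end{proof}

\section{General results on Iwasawa invariants and $q$-expansions}\label{sec:general}

We begin with the dichotomy. It holds for every $f$ and every period $\Omega$ as in \S\ref{sec:prelim}.

\begin{theorem}\label{thm:dich}
Put $\ell=\ord_\varpi(L(f,1)/\Omega)$ and $\mu=\mu(L_p)$.
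\begin{itemize}
\item[(i)] If $\ell<\mu$, then $\mu(\theta_n)=\ell$ and $\lambda(\theta_n)=p^n-1$ for all $n\ge0$.
\item[(ii)] If $\mu\le\ell$ and $\mu<\infty$, then $\mu(\theta_n)\ge\mu$ for all $n\ge0$. Moreover, $\mu(\theta_n)=\mu$ and $\lambda(\theta_n)=\lambda(L_p)$ for all $n\ge1$ with $p^n-p^{n-1}>\lambda(L_p)$.
\end{itemize}
\end{theorem}
\begin{proof}
Dividing $[0]$, $L_p$ and all the $\theta_n$ by $\varpi^{\min(\ell,\mu)}$, we may assume that $\min(\ell,\mu)=0$. By \eqref{eq:rec} and induction, every $\theta_n$ is integral. By \eqref{eq:nu}, the reduction of \eqref{eq:rec} modulo $\varpi$ is
\[\overline\theta_0=\alpha\overline{L}_p(0)-\beta\overline{[0]},\qquad
\overline\theta_n=\alpha^{n+1}\overline{L}_p+\beta\,T^{p^n-p^{n-1}}\,\overline\theta_{n-1}\quad\text{in }k[T]/(T^{p^n}).\]
In case (i), $\overline L_p=0$ and $\overline{[0]}\ne0$, so $\overline\theta_n=-\beta^{n+1}\overline{[0]}\,T^{p^n-1}\neq0$. In case (ii), $\overline L_p$ has $T$-adic order $\lambda(L_p)$. So does $\overline\theta_n$ as soon as $p^n-p^{n-1}>\lambda(L_p)$.
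\end{proof}

The next lemma is needed only for Theorem~\ref{thmC}.

\begin{lemma}\label{lem:count}
Let $w,B\ge1$ be integers. Let $\Phi_1,\dots,\Phi_D\in q^{-B}\ZZ[[q]]$ be linearly independent holomorphic functions on $\HH$ that are invariant under $\tau\mapsto\tau/(w\tau+1)$. Suppose that $\sum_i|\Phi_i(\tau)|\le e^B$ whenever $1/(4w^2)\le\Im\tau\le1$. Then $D\le50B^2w^4$.
\end{lemma}
\begin{proof}
Consider the $2^D$ sums $\sum_{i\in I}\Phi_i$ with $I\subset\{1,\dots,D\}$. Let $\Phi$ be the difference of two distinct sums, and let $bq^n$ be its leading term, so that $|b|\ge1$. We claim that $n\le Bw^2$.

We may assume that $n\ge0$. The maximum principle for $\Phi/q^n$ on $|q|\le e^{-2\pi}$ gives $|\Phi(\tau)|\le e^{B-2\pi n}$ for $\Im\tau\ge2$. Put $\eta=1/(4w^2)$. If $\tau=\xi+i\eta$ with $|\xi+1/w|\le\eta$, then
\[\Im\frac{\tau}{w\tau+1}=\frac{\eta}{w^2|\tau+1/w|^2}\ge\frac{\eta}{2w^2\eta^2}=2.\]
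Thus, on the line $\Im\tau=\eta$, we have $\log|\Phi|\le B$ everywhere and $\log|\Phi|\le B-2\pi n$ on an interval of length $2\eta$. Jensen's inequality on the circle $|q|=e^{-2\pi\eta}$ now gives
\[-2\pi n\eta\le\log|b|-2\pi n\eta\le\int_0^1\log|\Phi(\xi+i\eta)|\,d\xi\le B-4\pi n\eta.\]
Hence $n\le B/(2\pi\eta)\le Bw^2$, as claimed.

The $2^D$ sums are therefore distinguished by their coefficients of $q^n$ for $-B\le n\le Bw^2$. There are at most $3Bw^2$ such $n$. By Cauchy's estimate on $\Im\tau=1$, each of these coefficients is an integer of absolute value at most $e^{B+2\pi Bw^2}$, so it has at most $e^{10Bw^2}$ possible values. It follows that $2^D\le e^{30B^2w^4}$.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

Write $\ell(E)=\ord_p(L(E,1)/\Omega_E)$. The proof of Theorem~\ref{thmC} comes last and is independent of the other two.

\subsection{Proof of Theorem~\ref{thmA}}

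If $\ell(E)<0$, then $\ell(E)<\mu(L_p(E))$ by Theorem~\ref{thmC}, and Theorem~\ref{thm:dich}(i) gives (1). If $\mu(L_p(E))=0\le\ell(E)$, then $\lambda(\theta_n(E))$ is eventually constant by Theorem~\ref{thm:dich}(ii). This proves (2).\qed

\subsection{Proof of Theorem~\ref{thmB}}

The symbols $[r]$ of $E$ and of $E'$ differ by the factor $\Omega_{E'}/\Omega_E\in\QQ^\times$. Hence
\[\ell(E)-\mu(L_p(E))=\ell(E')-\mu(L_p(E'))=\ell(E').\]
If $\ell(E')\ge0$, then Theorem~\ref{thm:dich}(ii) applies to both curves and gives (a). If $\ell(E')<0$, then Theorem~\ref{thm:dich}(i) applies to both curves and gives (b).\qed

\begin{remark}
Let $f$ be any eigenform as in \S\ref{sec:prelim}, and use $\ord_\varpi$ and $\cO$ in place of $\ord_p$ and $\Zp$. The same deductions prove Theorem~\ref{thmA} for $f$ when $\Omega$ is chosen so that $L_p(f)$ is integral, and Theorem~\ref{thmB} (with $f$ in the role of both curves) when $\Omega$ is chosen so that $\mu(L_p(f))=0$. These are \cite[Theorems 4.3 and 4.8]{LPP}.
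\end{remark}

\subsection{Proof of Theorem~\ref{thmC}}

We use the notation of \S\ref{ssec:periods}. Implied constants depend only on $E$ and $p$. For $m\ge1$, put
\[M=p^m,\qquad w=NM^2,\qquad \Gamma_M=\Gamma_0(w)\cap\Gamma_1(M),\qquad t=\begin{pmatrix}1&1/M\\0&1\end{pmatrix}.\]
Multiplying out the matrices shows that $t$ normalises $\Gamma_M$. For $\gamma\in\Gamma_M$ and $u\in\ZZ$, put
\begin{equation}\label{eq:cu}
c_u(\gamma)=c(t^u\gamma t^{-u})=F(\gamma\tau+u/M)-F(\tau+u/M)\in C,
\end{equation}
where $\tau\in\HH\cup\PP^1(\QQ)$ is arbitrary. This depends only on $u$ modulo $M$. Let $H_M\subset C^{\ZZ/M\ZZ}$ be the image of the homomorphism $\gamma\mapsto(c_u(\gamma))_u$. Since $c_u(t\gamma t^{-1})=c_{u+1}(\gamma)$, the group $H_M$ is stable under the cyclic shift $S$ of the coordinates.

\begin{proposition}\label{prop:small}
We have $|H_M|=O(M^{18})$.
\end{proposition}
\begin{proof}
Put $s=|C|$ and $D=|H_M|\le s^M$. Write $X_u(\tau)=X(\tau+u/M)$, and define $g_u$ and $h_u$ likewise. By \eqref{eq:cu},
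\begin{equation}\label{eq:Xu}
X_u(\gamma\tau)=x\bigl(F(\tau+u/M)+c_u(\gamma)\bigr)\qquad(\gamma\in\Gamma_M).
\end{equation}
The functions $z\mapsto x(z+P)$ with $P\in C$ are distinct, and $F$ is not constant. So we can choose $\tau_0\in\HH$ such that, for each $u$, the $s$ numbers $x(F(\tau_0+u/M)+P)$ are finite and distinct. By \eqref{eq:Xu}, the map $(X_u)_u$ sends the orbit $\Gamma_M\tau_0$ onto a set of exactly $D$ points of $\CC^M$, on which each coordinate takes at most $s$ values. By Lagrange interpolation, every function on this set is given by a polynomial of degree less than $s$ in each coordinate. Hence the monomials $\prod_uX_u^{e_u}$ with $0\le e_u<s$ span a $\CC$-vector space of dimension at least $D$. Multiplying by $\prod_uh_u^s$, we find that the same is true of the functions
\[\Psi_e=\prod_{u\in\ZZ/M\ZZ}g_u^{e_u}h_u^{s-e_u}\qquad(0\le e_u<s).\]

Let $\zeta=e^{2\pi i/M}$. By Lemma~\ref{lem:gh}, each $\Psi_e$ is holomorphic on $\HH$, lies in $q^{-\kappa sM}\ZZ[\zeta][[q]]$, and is bounded by $\exp(4\kappa sMw^2)$ for $1/(4w^2)\le\Im\tau\le1$. The matrix $\delta=\begin{psmallmatrix}1&0\\w&1\end{psmallmatrix}\in\Gamma_M$ fixes the cusp $0$, so $c_u(\delta)=0$ for all $u$ by \eqref{eq:cu}. Thus $\delta$ fixes each $X_u$. It fixes each $h_u$ because $t^u\delta t^{-u}\in\SL_2(\ZZ)$, and so it fixes each $\Psi_e$.

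The group $\Gal(\QQ(\zeta)/\QQ)$, acting on coefficients, permutes the $\Psi_e$. Each trace $\Tr(\zeta^i\Psi_e)$ is therefore a sum of at most $M$ of these functions, multiplied by roots of unity. The traces have integer coefficients, and they span the same space as the $\Psi_e$ because the trace form is non-degenerate. Choose $D$ linearly independent traces. The sum of their absolute values on the above strip is at most $s^MM\exp(4\kappa sMw^2)$. So Lemma~\ref{lem:count} applies with $B=O(Mw^2)$ and gives $D=O(M^2w^8)=O(M^{18})$.
\end{proof}

\begin{lemma}\label{lem:cong}
Suppose that $m$ is sufficiently large. If $r,r'\in\QQ$ are $\Gamma_M$-equivalent and $a\in\ZZ$, then
\[[r'+a/p]-[r+a/p]\equiv[r']-[r]\pmod{\Zp}.\]
\end{lemma}
\begin{proof}
Since $\Re\Pi\subset\frac12\Omega_E\ZZ$ and $p$ is odd, the map $P\mapsto\Re(P)/\Omega_E$ defines a homomorphism $\chi\colon C\to\Qp/\Zp$. Its image is killed by some $p^d$, with $d$ independent of $m$. Let $H$ be the image of $H_M$ under $\chi$, applied to each coordinate. By Proposition~\ref{prop:small}, $|H|=p^b$ with $b=O(m)$.

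The shift $S$ acts on the $p$-group $H$ with $p$-power order. So $S-1$ is nilpotent on $H$, and hence $(S-1)^b=0$. For $m$ large, the power $Q=p^{m-1-d}$ is an integer with $Q\ge b$. On $H$ we then have $S^Q=(1+(S-1))^Q=1+pA$ with $A\in\ZZ[S]$. Therefore
\[S^{M/p}=(1+pA)^{p^d}=1\quad\text{on }H.\]
This means that $\chi(c_{aM/p}(\gamma))=\chi(c_0(\gamma))$ for all $\gamma\in\Gamma_M$. Choose $\gamma$ with $\gamma r=r'$, and take $\tau=r$ in \eqref{eq:cu}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Fix $m$ as in Lemma~\ref{lem:cong}, and let $n\ge1$. For an integer $a$ prime to $p$, put $r=a/p^{n+1}$ and $r'=(1+w)r$. These reduced fractions have the same denominator, and their numerators are congruent modulo $w$. They are therefore equivalent under $\Gamma(w)\subset\Gamma_M$ (see \cite[Lemma 3.8.2]{DS}). Modulo $\ZZ$, multiplication by $1+p^n$ adds $a/p$ to each of them. So Lemma~\ref{lem:cong} gives
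\[[(1+p^n)(1+w)r]-[(1+p^n)r]-[(1+w)r]+[r]\in\Zp.\]
Multiplying by $\sigma_{a(1+w)(1+p^n)}$ and summing over $a\in(\ZZ/p^{n+1}\ZZ)^\times$, we obtain
\[(\sigma_{1+w}-1)(\sigma_{1+p^n}-1)\,\theta_n(E)\in\Zp[G_n].\]
Now $\sigma_{1+p^n}$ lies in $\ker(G_n\to G_{n-1})$, so $(\sigma_{1+p^n}-1)\nu_n=0$. By \eqref{eq:rec}, the image of $(\sigma_{1+w}-1)(\sigma_{1+p^n}-1)L_p(E)$ in $\Qp[G_n]$ is integral as well.

Suppose that $\mu=\mu(L_p(E))<0$. Then
\[(\sigma_{1+w}-1)\cdot(\sigma_{1+p^n}-1)\cdot p^{-\mu}L_p(E)\]
reduces to zero in $\Fp[T]/(T^{p^n})$. In $\Fp[[T]]$, the three factors have $T$-adic orders $p^{2m-1}$, $p^{n-1}$ and $\lambda(L_p(E))$. Hence
\[p^{2m-1}+p^{n-1}+\lambda(L_p(E))\ge p^n\]
for all $n\ge1$. This is false for large $n$.
\end{proof}

\section{An example and a remark}\label{sec:examples}

\begin{example}
Let $p=5$. For the curves 11a3, 11a1 and 11a2 in Cremona's notation, $L(E,1)/\Omega_E$ equals $1/25$, $1/5$ and $1$, and $\mu(L_p(E))$ equals $0$, $1$ and $2$. Theorem~\ref{thm:dich}(i) applies to all three, including the last, whose normalised $L$-value is a unit. It gives $\lambda(\theta_n(E))=5^n-1$, and $\mu(\theta_n(E))=-2$, $-1$ and $0$ respectively. The first curve shows that $L_p(E)$ can be integral although no $\theta_n(E)$ is.
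\end{example}

\begin{remark}
Some lower bound on $\mu(L_p(E))$ is part of any proof of Theorem~\ref{thmA}(1). Indeed, by Theorem~\ref{thm:dich}, its conclusion is equivalent to the inequality $\ord_p(L(E,1)/\Omega_E)<\mu(L_p(E))$.
\end{remark}

\end{document}
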